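\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The mean and the typical number of equilibria in the nonlinear May model with arbitrary relaxation rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the equilibria of
\[\dot x=-D_Nx+f(x),\qquad x\in\R^N,\]
where $D_N$ is deterministic and $f$ is a stationary isotropic Gaussian vector field that is not a gradient. We find the exponential growth rate of the mean number of equilibria for general real $D_N$. For positive definite $D_N$, we also find the rates for stable equilibria and for every instability index, and we prove the universality of the transition conjectured by Lacroix-A-Chez-Toine and Fyodorov. We then show that the mean is not typical: above the threshold, the number of equilibria is exponentially smaller than its mean with high probability, already when $D_N$ is scalar. Nevertheless, all three phases predicted from the mean occur for typical fields. The computation rests on Ho's transport of the circular Brown measure to the elliptic one.
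\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The nonlinear May model}

May \cite{May} asked when a large linear system with random couplings is stable. Fyodorov and Khoruzhenko \cite{FK} introduced the nonlinear version
\begin{equation}\label{eq:model}
\dot x=-D_Nx+f(x),\qquad x\in\R^N,
\end{equation}
with $D_N$ a positive multiple of the identity. Here $f$ is a smooth centered Gaussian field. After a rescaling of $x$, its covariance is
\begin{equation}\label{eq:cov}
\E f_i(x+h)f_j(x)=\frac1N\big[\Gamma_{1,N}(\rho)\delta_{ij}-\Gamma_{2,N}(\rho)h_ih_j\big],\qquad \rho=\frac{|h|^2}{2}.
\end{equation}
Two parameters, defined in Assumption~\ref{ass}, govern the model: the variance $s$ of the couplings, and the share $\tau$ of that variance carried by the gradient part of $f$. The \emph{index} of an equilibrium is the number of eigenvalues of the Jacobian with positive real part. An equilibrium is \emph{stable} if all these eigenvalues have negative real part.

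For scalar $D_N$, the mean number of equilibria was computed in \cite{FK}, following the gradient case \cite{Fyo}. Ben Arous, Fyodorov and Khoruzhenko \cite{BFK} sorted the equilibria by index. Their mean values indicate three phases: a single stable equilibrium; many equilibria, none of them stable (\emph{absolute instability}); and exponentially many stable equilibria (\emph{relative instability}). These works use the explicit eigenvalue density of the real elliptic ensemble. We address two problems that they leave open.

The first is to allow different relaxation rates. For gradient fields and rates bounded away from zero, this was done by Ben Arous, Bourgade and McKenna \cite{BBM1,BBM2}, whose method needs a symmetric Jacobian. For non-gradient fields, Lacroix-A-Chez-Toine and Fyodorov \cite{LF} computed the growth rates of the mean numbers of all and of stable equilibria, with emphasis on the rates $(k/N)^{1/\eta}$. Their derivation is not rigorous, since it replaces the spectrum of a non-normal matrix by its limit inside an exponentially large expectation. They conjectured that the behavior at the transition is universal and determined by the density of small rates.

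The second problem, discussed in \cite{BFK,Kiv}, is whether the mean describes a typical field. For a different model, the non-gradient pure $p$-spin model on the sphere, Kivimae \cite{Kiv} proved that it does when $p>9$. For Lotka--Volterra equations, a replica computation \cite{Ros} predicts that it does not. We know of no earlier answer for \eqref{eq:model} with $0<\tau<1$, even for scalar $D_N$.

Our starting point is a theorem of Ho \cite{Ho}. The Brown measure of a self-adjoint plus an elliptic element is the image of the corresponding measure for a circular element, under a map that takes vertical lines to vertical lines. Both measures are carried to the same free convolution on $\R$. The index of an equilibrium is the mass on one side of a vertical line, so in the circular coordinate it does not depend on $\tau$. We will see that in this coordinate the growth rate depends on $\tau$ through one quadratic term.

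\subsection{Statements of results}

\begin{assumption}\label{ass}
The functions $\Gamma_{j,N}$ converge with all derivatives, locally uniformly on $[0,\infty)$, to functions $\Gamma_j$ with
\[\Gamma_1(0)>0,\qquad s:=-\Gamma_1'(0)>0,\qquad \tau:=\Gamma_2(0)/s\in(0,1).\]
The real invertible matrices $D_N$ are bounded in norm, their empirical singular value distributions converge to a measure $\nu$, and
\[\frac1N\log|\det D_N|\longrightarrow\int\log\lambda\,d\nu(\lambda)>-\infty.\]
\end{assumption}

This assumption is in force throughout. It covers the field $f_i=-\partial_iV+N^{-1/2}\sum_j\partial_jB_{ij}$ of \cite{FK,BFK}, in which $V$ and $B_{ij}=-B_{ji}$, $i<j$, are independent with covariances $\Gamma_V(\rho)/N$ and $\Gamma_B(\rho)/N$. For that field, $\Gamma_1=-\Gamma_V'-\Gamma_B'$ and $\Gamma_2=\Gamma_V''$. Positive definite matrices are understood to be symmetric.

Let $\cN$ be the number of equilibria and $\cN_\st$ the number of stable ones. Let $\cN_{\kappa,\delta}$ count those whose index is within $\delta N$ of $\kappa N$. Put
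\[s_c=\Big(\int\lambda^{-2}\,d\nu\Big)^{-1}\ge0,\qquad
\beta=\inf\Big\{b>0: s\int\frac{d\nu(\lambda)}{(\lambda+b)^2}\le1\Big\},\]
so that $\beta>0$ exactly when $s>s_c$. For $\alpha\in\R$, define
\begin{equation}\label{eq:functions}
\begin{aligned}
v(\alpha)&=\inf\Big\{v>0: s\int\frac{d\nu(\lambda)}{(\lambda-\alpha)^2+v^2}\le1\Big\},\\
\psi(\alpha)&=\alpha+s\int\frac{(\alpha-\lambda)\,d\nu(\lambda)}{(\lambda-\alpha)^2+v(\alpha)^2},\\
S_\tau(\alpha)&=\frac12\int\log\frac{(\lambda-\alpha)^2+v(\alpha)^2}{\lambda^2}\,d\nu(\lambda)-\frac{v(\alpha)^2}{2s}
-\frac{\alpha(\psi(\alpha)-\alpha)}{s}-\frac{\alpha^2}{2\tau s}.
\end{aligned}
\end{equation}
Finally, let $\iota(\alpha)=(\nu\boxplus\mathrm{sc}_s)((-\infty,\psi(\alpha)])$, where $\mathrm{sc}_s$ is the semicircle law of variance $s$. For $\kappa\in[0,1]$, let $\alpha_\kappa$ be the point of the closed interval $\iota^{-1}(\kappa)$ nearest to $0$. Neither $\iota$ nor $\alpha_\kappa$ depends on $\tau$.

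The first theorem is proved in Section~\ref{sec:mean}.

\begin{theorem}\label{thm:mean}
\begin{enumerate}
\item We have
\[\lim_{N\to\infty}\frac1N\log\E\cN=\Sigma:=\sup_{v>0}\Big\{\frac12\int\log\Big(1+\frac{v^2}{\lambda^2}\Big)d\nu(\lambda)-\frac{v^2}{2s}\Big\}.\]
This rate does not depend on $\tau$, and it depends on $D_N$ only through its singular values. It is zero for $s\le s_c$ and positive for $s>s_c$.
\item If $D_N$ is positive definite, then for each $\kappa\in[0,1]$,
\[\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac1N\log\E\cN_{\kappa,\delta}
=S_\tau(\alpha_\kappa)=S_1(\alpha_\kappa)-\frac{1-\tau}{2\tau s}\alpha_\kappa^2,\]
and the same holds with $\liminf$. The unique maximizing value of $\kappa$ is $\iota(0)$.
\item If $D_N$ is positive definite, then
\[\lim_{N\to\infty}\frac1N\log\E\cN_\st=\Sigma_\st:=\int\Big[\log\Big(1+\frac\beta\lambda\Big)-\frac{\beta}{\lambda+\beta}\Big]d\nu(\lambda)-\frac{\beta^2}{2\tau s}.\]
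For $s>s_c$, there is $\tau_0=\tau_0(s,\nu)\in(s_c/s,1)$ such that $\Sigma_\st$ has the sign of $\tau-\tau_0$.
\end{enumerate}
\end{theorem}

For $\nu=\delta_m$, $m<1$ and $s=1$, these are the formulas $\Sigma=\frac{m^2-1}{2}-\log m$ of \cite{FK} and $\Sigma_\st=m-1-\log m-\frac{(1-m)^2}{2\tau}$ of \cite{BFK}. The theorem allows the rates to accumulate at zero.

The second theorem concerns a single realization of $f$ and is proved in Section~\ref{sec:typical}. ``With high probability'' means with probability tending to $1$ as $N\to\infty$.

\begin{theorem}\label{thm:typical}
Suppose that $D_N$ is positive definite and $D_N\ge\lambda_0$ for a constant $\lambda_0>0$.
\begin{enumerate}
\item If $s<s_c$, then with high probability there is exactly one equilibrium, and it is stable.
\item If $s>s_c$ and $\tau<\tau_0$, there is $c>0$ such that with high probability every equilibrium has index at least $cN$. This applies in particular when $s_c<s\le s_c/\tau$.
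\item If $s>s_c$, there is $c>0$ such that $\cN\le e^{N(\Sigma-c)}$ with high probability. If also $\tau\ge\tau_0$, there is $c>0$ such that $\cN_\st\le e^{N(\Sigma_\st-c)}$ with high probability.
\item There is $b>0$ such that, with $bD_N$ in place of $D_N$, we have $\Sigma_\st>0$ but $\cN_\st=0$ with high probability.
\item There is $b_1>0$, depending only on the fields, such that if $\sup_N\|D_N\|\le b<b_1$, then $\cN_\st\ge(b_1/b)^N$ with high probability.
\end{enumerate}
\end{theorem}

Thus the mean locates the first transition correctly, but not the second, and it overestimates the number of equilibria exponentially for every $s>s_c$. Point 5 shows that relative instability does occur. We do not determine the exact typical growth rate.

The last theorem establishes the universality conjectured in \cite{LF} for the fields \eqref{eq:cov}. It is proved in Section~\ref{sec:asymp}.

\begin{theorem}\label{thm:univ}
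Suppose that $\nu([0,\lambda])\sim K\lambda^\eta$ as $\lambda\downarrow0$, with $K>0$ and $0<\eta\le4$, or that $\int\lambda^{-4}d\nu<\infty$, in which case we write $\eta=\infty$. Put $K_\eta=\frac{\pi K\eta}{2|\sin(\pi\eta/2)|}$ for $\eta\in(0,4)\setminus\{2\}$.
\begin{enumerate}
\item If $\eta>2$, then $s_c>0$. As $\Delta=s_c^{-1}-s^{-1}\downarrow0$,
\[\Sigma\sim\begin{cases}
\Delta^2\big/\big(4\int\lambda^{-4}d\nu\big),&\eta=\infty,\\
\Delta^2\big/\big(8K\log(1/\Delta)\big),&\eta=4,\\
\frac{\eta-2}{2\eta}K_\eta^{-2/(\eta-2)}\Delta^{\eta/(\eta-2)},&2<\eta<4,
\end{cases}\]
and $1-\tau_0\sim\min\{\frac13,1-\frac2\eta\}\,(s/s_c-1)$.
\item If $\eta\le2$, then $s_c=0$. As $s\downarrow0$, we have $\tau_0\to\eta/2$ and
\[\Sigma\sim\frac{2-\eta}{2\eta}K_\eta^{2/(2-\eta)}s^{\eta/(2-\eta)}\quad(\eta<2),\qquad
\log\Sigma\sim-\frac1{Ks}\quad(\eta=2).\]
\end{enumerate}
\end{theorem}

The main new random matrix estimate is Theorem~\ref{thm:conc}. It says that the eigenvalue distribution of an arbitrarily deformed real elliptic matrix deviates from the Brown measure only with superexponentially small probability.

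\section{Background and previous results}

We write $\tr=\frac1N\mathrm{Tr}$, and $N$ is always large. Positive constants $c,C$ do not depend on $N$.

\subsection{The Kac--Rice formula}

Put $s_N=-\Gamma_{1,N}'(0)$ and $\tau_N=\Gamma_{2,N}(0)/s_N$. Differentiating \eqref{eq:cov} shows that $\nabla f(x)$ is independent of $f(x)$ and has the law of $\xi I-A$. Here $\xi$ and $A$ are independent centered Gaussians with
\begin{equation}\label{eq:A}
\E\xi^2=\frac{\tau_Ns_N}{N},\qquad \E A_{ij}A_{kl}=\frac{s_N}{N}(\delta_{ik}\delta_{jl}+\tau_N\delta_{il}\delta_{jk}).
\end{equation}
We set $X=D_N+A$, so that the Jacobian of \eqref{eq:model} has the law of $\xi-X$.

Almost surely all equilibria are nondegenerate. The Kac--Rice formula \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW} states that
\begin{equation}\label{eq:KR0}
\E\sum_{x:\,f(x)=D_Nx}W_x=\int_{\R^N}\E\big[|\det(D_N-\nabla f(x))|\,W_x\,\big|\,f(x)=D_Nx\big]\,p_{f(0)}(D_Nx)\,dx,
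\end{equation}
where $p_{f(0)}$ is the density of $f(0)$. We use it for weights $W_x$ that are nonnegative Borel functions of $(\nabla f(x),\nabla f(0))$. This case follows from that of bounded continuous functions, because both sides define finite measures. Substituting $x=D_N^{-1}g$, we find that the mean number of equilibria with Jacobian in a Borel set $\mathcal B$ is
\begin{equation}\label{eq:KR}
|\det D_N|^{-1}\,\E\big[|\det(X-\xi)|;\ \xi-X\in\mathcal B\big].
\end{equation}

Since $\tau<1$, we can write
\begin{equation}\label{eq:split}
X=B+\sqrt{\theta/N}\,G,\qquad\theta=s(1-\tau)/2,
\end{equation}
where $G$ has independent standard real Gaussian entries and $B$ is independent of $G$. We also use the standard bound $\P(\|X\|>M)\le e^{-cM^2N}$, valid for all large $M$.

\subsection{The Brown measure and subordination}

It suffices to prove our results along subsequences. We may therefore assume that $D_N$ converges in $*$-distribution to an element $y$ of a tracial $W^*$-probability space $(\mathcal A,\varphi)$. The law of $|y|$ is $\nu$. By asymptotic freeness \cite[Section 5.4]{AGZ}, $X$ converges in $*$-distribution to $y+e$, where $e$ is an elliptic element, free from $y$, with $\varphi(e^*e)=s$ and $\varphi(e^2)=\tau s$. Define
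\[U_\varepsilon(z)=\tfrac12\varphi\big[\log(|y+e-z|^2+\varepsilon^2)\big],\qquad U=\lim_{\varepsilon\downarrow0}U_\varepsilon.\]
The Brown measure $\mu$ of $y+e$ is the compactly supported probability measure with logarithmic potential $U$. The matrix counterparts of $U$ and $U_\varepsilon$ are
\[u_N(z)=\frac1N\log|\det(X-z)|,\qquad u_{N,\varepsilon}(z)=\frac1{2N}\log\det(|X-z|^2+\varepsilon^2).\]
For fixed $\varepsilon>0$, we have $\E u_{N,\varepsilon}\to U_\varepsilon$ locally uniformly. As a function of the underlying standard Gaussian variables, $u_{N,\varepsilon}(z)$ is $C/(\varepsilon N)$-Lipschitz. Hence
\begin{equation}\label{eq:gauss}
\E\exp\big\{t\,(u_{N,\varepsilon}(z)-\E u_{N,\varepsilon}(z))\big\}\le\exp\{Ct^2/(\varepsilon N)^2\},\qquad t\in\R.
\end{equation}

For $w\in\mathcal A$ and a $2\times2$ matrix $\mathbf b$ with positive imaginary part, let
\[\mathbf G_w(\mathbf b)=(\mathrm{id}\otimes\varphi)\Big[\Big(\mathbf b-\begin{pmatrix}0&w\\w^*&0\end{pmatrix}\Big)^{-1}\Big].\]
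Operator-valued subordination for a semicircular summand (see \cite{BMS} and \cite[Chapters 9 and 10]{MS}) gives, with $\mathbf G=\mathbf G_{y+e}(\mathbf b)$,
\begin{equation}\label{eq:sub}
\mathbf G=\mathbf G_y\Big(\mathbf b-s\begin{pmatrix}\mathbf G_{22}&\tau\mathbf G_{21}\\ \tau\mathbf G_{12}&\mathbf G_{11}\end{pmatrix}\Big).
\end{equation}

\subsection{Sum of a self-adjoint and an elliptic element}

Let $y$ be self-adjoint with law $\nu$, and let $c_s$ be circular of variance $s$ and free from $y$. Put
\[a_\tau(\alpha)=(1-\tau)\alpha+\tau\psi(\alpha).\]

\begin{theorem}\label{thm:Ho}
\begin{enumerate}
\item \textup{(Biane \cite{Biane})} The map $\psi$ is an increasing homeomorphism of $\R$. The measure $\nu\boxplus\mathrm{sc}_s$ has a density, equal to $v(\alpha)/(\pi s)$ at $\psi(\alpha)$.
\item \textup{(Ho and Zhong \cite{HZ})} The image of the Brown measure of $y+c_s$ under $z\mapsto\psi(\Re z)$ is $\nu\boxplus\mathrm{sc}_s$.
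\item \textup{(Ho \cite{Ho}, with $t=(1-\tau)s$)} Its image under $z\mapsto a_\tau(\Re z)+i(1-\tau)\operatorname{Im}z$ is $\mu$.
\end{enumerate}
\end{theorem}

Consequently $F(a)=\mu(\Re z<a)$ is continuous, and
\begin{equation}\label{eq:index}
F(a_\tau(\alpha))=\iota(\alpha).
\end{equation}

\subsection{Gaussian matrices and their free models}

Let $Z=Z_0+\sum_kg_kZ_k$, with deterministic Hermitian $d\times d$ matrices $Z_k$ and independent standard Gaussians $g_k$. The operator $Z_{\rm free}$ is obtained by replacing the $g_k$ with free standard semicircular elements. Let $\sigma^2=\|\sum_{k\ge1}Z_k^2\|$, and let $\mathsf v^2$ be the norm of the covariance matrix of the entries of $Z$.

\begin{theorem}[{\cite[Theorem 2.1]{BBvH}}]\label{thm:BBvH}
There is a universal $C$ such that, for $t\ge0$, with probability at least $1-e^{-t^2}$ every eigenvalue of $Z$ is within $C(\sqrt{\sigma\mathsf v}\,(\log d)^{3/4}+\mathsf vt)$ of the spectrum of $Z_{\rm free}$.
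\end{theorem}

\section{The spectrum of the Jacobian}

\subsection{Superexponential concentration}

The event in \eqref{eq:KR} is weighted by an exponentially large determinant. Convergence of the empirical eigenvalue distribution $\mu_N$ of $X$ is therefore not enough to evaluate it. We need the following statement, in which $D_N$ need not be symmetric.

\begin{theorem}\label{thm:conc}
For every weak neighborhood $\mathcal O$ of $\mu$,
\[\lim_{N\to\infty}\frac1N\log\P(\mu_N\notin\mathcal O)=-\infty.\]
\end{theorem}

For scalar $D_N$, this follows from large deviation principles based on the explicit eigenvalue density \cite{BZ,Garcia,BFK}. We use distances between rows instead, as in proofs of the circular law \cite{TV}. At a single point $z$, the determinant of $X-z$ can be too small at only exponential cost. We will show that the costs at different points add up.

We begin with an observation. Let $g$ be a standard Gaussian vector in $\R^N$ and $P$ an orthogonal projection of rank $k$ in $\C^N$. Then $|Pg|^2=g^T\frac{P+\bar P}{2}g$. The real matrix $\frac{P+\bar P}{2}\ge\frac P2$ has at least $k$ eigenvalues that are at least $\frac12$. By Anderson's inequality,
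\begin{equation}\label{eq:chi}
|Pg+w|^2\ \text{ stochastically dominates }\ \tfrac12\chi_k^2\quad\text{for every }w\in\C^N.
\end{equation}

Let $d_i(z)$ be the distance from row $i$ of $X-z$ to the span of all the other rows. The first lemma shows that only a bounded number of these distances matter.

\begin{lemma}\label{lem:rows}
Fix $\delta,M>0$, an integer $p\ge1$ and $0<\varepsilon\le\delta\sqrt\theta/3$. Uniformly for $z$ in a compact set,
\[\P\Big(\|X\|\le M,\ \min_{i>N-2p}d_i(z)\ge e^{-\delta N/(2p)},\ |u_N(z)-U_\varepsilon(z)|>3\delta\Big)\le2e^{-p\delta N}.\]
\end{lemma}

\begin{proof}
Let $H$ be the Gram matrix of the first $N-2p$ rows of $X-z$. Expanding in principal minors,
\[\frac{\det(H+\varepsilon^2)}{\det H}=\sum_{T\subset\{1,\dots,N-2p\}}\varepsilon^{2|T|}\frac{\det H_{T^c}}{\det H}.\]
Condition on $B$ in \eqref{eq:split}, and adjoin the rows in $T$ one at a time to those in $T^c$. This writes $\det H/\det H_{T^c}$ as a product of squared distances to subspaces of codimensions $2p+j$, $j=|T|,\dots,1$. We have $\E(\chi^2_{2p+j})^{-p}\le j^{-p}$. By \eqref{eq:chi} and successive conditioning,
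\[\Big\|\frac{\det H_{T^c}}{\det H}\Big\|_{L^p}\le\frac{(2N/\theta)^{|T|}}{|T|!}.\]
It follows that
\[\Big\|\frac{\det(H+\varepsilon^2)}{\det H}\Big\|_{L^p}\le\sum_{k\ge0}\frac{(2\varepsilon^2N^2/\theta)^k}{(k!)^2}\le e^{3\varepsilon N/\sqrt\theta}\le e^{\delta N}.\]
So this ratio is at most $e^{2\delta N}$ outside an event of probability $e^{-p\delta N}$.

Next, $|\det(X-z)|^2\ge\det H\prod_{i>N-2p}d_i(z)^2$. Fischer's inequality gives
\[\det(|X-z|^2+\varepsilon^2)\le\det(H+\varepsilon^2)\,(\|X-z\|^2+\varepsilon^2)^{2p}.\]
Outside the exceptional event, the first two conditions in the lemma therefore imply
\[u_{N,\varepsilon}(z)-2\delta-O(1/N)\le u_N(z)\le u_{N,\varepsilon}(z).\]
By \eqref{eq:gauss}, $|u_{N,\varepsilon}(z)-U_\varepsilon(z)|\le\delta/2$ except with probability $e^{-cN^2}$.
\end{proof}

\begin{lemma}\label{lem:points}
Let $z_1,\dots,z_k$ lie in a fixed compact set, at mutual distances at least $r_0>0$. There is $C$, depending only on this set and on $k,r_0,M,\theta$, such that for every $i$ and every $r\le1/C$,
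\[\P\Big(\|X\|\le M,\ \max_jd_i(z_j)\le r\Big)\le(C\sqrt N\,r)^k.\]
\end{lemma}

\begin{proof}
Choose a unit vector $w_j$ annihilated by all rows of $X-z_j$ other than row $i$, as a measurable function of those rows. Then $|(X-z_j)w_j|\le d_i(z_j)$. Let $W$ be the matrix with columns $w_j$.

Let $q_1,\dots,q_k$ be the Lagrange polynomials, with $q_j(z_l)=\delta_{jl}$. On the event in the lemma, $\|q_j(X)\|\le C$ and $|q_j(X)w_l-\delta_{jl}w_l|\le Cr$. Applying $q_j(X)$ to $Wu$ gives
\[|u_j|\le C|Wu|+Cr|u|,\qquad u\in\C^k.\]
For small $r$, the event thus forces the least singular value of $W$ to be at least a constant $c_0>0$.

This last property does not involve row $i$. Condition on $B$ and on the other rows of $G$, and suppose that it holds. Let $g$ be row $i$ of $G$. The $i$th coordinates of the vectors $(X-z_j)w_j$ form the vector $\sqrt{\theta/N}\,W^Tg$ plus a constant. On our event, its norm is at most $\sqrt k\,r$. We have $|W^Tg|\ge c_0|Pg|$ for a projection $P$ of rank $k$. Anderson's inequality and \eqref{eq:chi} bound the conditional probability by $\P(\chi^2_k\le CNr^2)\le(C\sqrt N\,r)^k$.
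\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:conc}}]
Fix $\phi\in C_c^\infty(\C)$ and $t,M>0$. In view of the tail bound on $\|X\|$, it suffices to show that
\[\mathcal E=\Big\{\|X\|\le M,\ \Big|\int\phi\,d(\mu_N-\mu)\Big|>t\Big\}\]
has superexponentially small probability. Let $\chi$ be the Laplacian of $\phi/(2\pi)$, so that $\int\phi\,d(\mu_N-\mu)=\int\chi\,(u_N-U)$. Choose $\delta$ with $3\delta\|\chi\|_{L^1}\le t/4$. Then choose $\varepsilon\le\delta\sqrt\theta/3$ with $|\int\chi\,(U_\varepsilon-U)|\le t/4$.

On $\mathcal E$, the function $u_N-U_\varepsilon$ is bounded in $L^2(\operatorname{supp}\phi)$ by a constant. By the Cauchy--Schwarz inequality, the set
\[\mathcal Z=\{z\in\operatorname{supp}\phi:|u_N(z)-U_\varepsilon(z)|>3\delta\}\]
then has area at least some constant $c_1>0$.

Fix $p$, and put $k=2p^2$ and $l=2pk$. Choose $r_0$ with $l\pi r_0^2\le c_1/2$. On $\mathcal E$, the $r_0$-separated tuples in $\mathcal Z^l$ have measure at least $(c_1/2)^l$. By Fubini's theorem,
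\[\P(\mathcal E)\le C\sup\P\big(\|X\|\le M,\ z_1,\dots,z_l\in\mathcal Z\big),\]
where the supremum is over deterministic $r_0$-separated tuples in $\operatorname{supp}\phi$.

Discard the $l$ events of Lemma~\ref{lem:rows}. Then each $z_j$ has a row $i>N-2p$ with $d_i(z_j)<e^{-\delta N/(2p)}$, and one row serves at least $k$ of the points. Lemma~\ref{lem:points} gives
\[\P(\mathcal E)\le Ce^{-p\delta N}+C\big(\sqrt N\,e^{-\delta N/(2p)}\big)^k=e^{-p\delta N+o(N)}.\]
Since $\delta$ does not depend on $p$, we may let $p\to\infty$.
\end{proof}

\subsection{The left edge}

A single eigenvalue can destroy stability, so we must also exclude outliers.

\begin{proposition}\label{prop:edge}
Suppose that $D_N$ is symmetric, $D_N-\alpha\ge c_0>0$ for all $N$, and $s\int(\lambda-\alpha)^{-2}d\nu<1$. With probability at least $1-e^{-cN}$, every eigenvalue of $X$ has real part greater than $a_\tau(\alpha)$.
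\end{proposition}

Here and in Proposition~\ref{prop:potential}(2), $\nu$ is the law of the self-adjoint limit $y$; in our applications $D_N$ is positive definite. The proof inverts the map $H_{y_0,s-t}$ of \cite{Ho} and uses a Fock space factorization of the kind found in \cite{Lehner}.

\begin{proof}
We have $v(\alpha)=0$, so $a_\tau(\alpha)=\alpha-\tau s\int(\lambda-\alpha)^{-1}d\nu$. Fix $z$ with $\Re z\le a_\tau(\alpha)$. The map
\[\omega\mapsto z+\tau s\int\frac{d\nu(\lambda)}{\lambda-\omega}\]
is a strict contraction of the half-plane $\Re\omega\le\alpha$ into itself. Let $\omega$ be its fixed point, and put $T=(D_N-\omega)^{-1}$. Then $\|T\|\le1/c_0$, and $s_N\tr T^*T$ is bounded by a constant less than $1$ that does not depend on $z$.

Write $A=\sum_kg_kA_k$ with real matrices $A_k$. Its free model is $P+Q$, where $P=\sum A_k\otimes\ell_k$, $Q=\sum A_k\otimes\ell_k^*$, and the creation operators satisfy $\ell_j^*\ell_k=\delta_{jk}$. For every matrix $Y$, \eqref{eq:A} gives
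\[QYP=\tau_Ns_N\tr Y+\frac{s_N}{N}Y^{\mathsf T},\qquad
P^*YP=QYQ^*=s_N\tr Y+\frac{\tau_Ns_N}{N}Y^{\mathsf T}.\]
Hence $\|TP\|$ and $\|QT\|$ are at most a constant less than $1$, and $QTP=\omega-z+o(1)$ in norm. Therefore
\[D_N-z+P+Q=(1+QT)\,T^{-1}(1+TP)+o(1).\]
For large $N$, this operator has an inverse bounded by a constant independent of $z$.

Apply Theorem~\ref{thm:BBvH} to the Hermitian matrix with off-diagonal blocks $X-z$ and $(X-z)^*$. It has $\sigma=O(1)$ and $\mathsf v=O(N^{-1/2})$. We find that the least singular value of $X-z$ is at least $c_1$ with probability at least $1-e^{-cN}$, where $c_1$ does not depend on $z$. To conclude, take a finite $c_1/2$-net of $\{\Re z\le a_\tau(\alpha),\ |z|\le M\}$ and use the tail bound on $\|X\|$.
\end{proof}

\section{The computation of the mean}\label{sec:mean}

\subsection{The potential on the real axis}

Conditioning on $\xi=a$ in \eqref{eq:KR} leads to the function
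\[R(a)=U(a)-\frac{a^2}{2\tau s}-\int\log\lambda\,d\nu(\lambda),\qquad a\in\R.\]

\begin{proposition}\label{prop:potential}
\begin{enumerate}
\item On $\R$, the function $U$ is Lipschitz and $U_\varepsilon\to U$ uniformly. Moreover, $\max R=\Sigma$.
\item If $y$ is positive, then
\[R(a_\tau(\alpha))=S_\tau(\alpha),\qquad R'(a_\tau(\alpha))=-\frac{\alpha}{\tau s}.\]
In particular, $S_\tau$ is strictly increasing on $(-\infty,0]$ and strictly decreasing on $[0,\infty)$.
\end{enumerate}
\end{proposition}

We deduce this from a variational form of the passage from the circular to the elliptic element. For general $y$, that passage and the accompanying determinant formulas are due to Zhong \cite{Zhong}; we derive the form that we need. Let
\[\Phi(\alpha,v)=\tfrac12\varphi\big[\log(|y-\alpha|^2+v^2)\big],\qquad
L(\alpha)=\sup_{v>0}\Big\{\Phi(\alpha,v)-\frac{v^2}{2s}\Big\}.\]

\begin{lemma}\label{lem:HL}
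On $\R$, each $U_\varepsilon$ is $s^{-1/2}$-Lipschitz, $0\le U_\varepsilon-U\le\varepsilon s^{-1/2}$, and
\begin{equation}\label{eq:HL}
U(a)=\min_{\alpha\in\R}\Big\{L(\alpha)+\frac{(a-\alpha)^2}{2\tau s}\Big\}.
\end{equation}
For some $a$, the minimum is attained at $\alpha=0$.
\end{lemma}

\begin{proof}
Let $p=\partial_aU_\varepsilon(a)$ and $q=\partial_\varepsilon U_\varepsilon(a)$. All $*$-moments of $y$ and $y+e$ are real, because they are limits of moments of real matrices. Direct inversion therefore gives
\[\mathbf G_{y+e}\begin{pmatrix}i\varepsilon&a\\a&i\varepsilon\end{pmatrix}=\begin{pmatrix}-iq&p\\p&-iq\end{pmatrix},\]
and similarly for $\mathbf G_y$ in terms of $\Phi$. Thus \eqref{eq:sub} says that
\begin{equation}\label{eq:char}
\nabla\Phi(\alpha,v)=(p,q),\qquad\text{where }\alpha=a-\tau sp,\quad v=\varepsilon+sq.
\end{equation}
It follows that
\begin{equation}\label{eq:value}
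U_\varepsilon(a)=\Phi(\alpha,v)+\frac{\tau s}{2}p^2-\frac s2q^2.
\end{equation}
Indeed, both sides have differential $p\,da+q\,d\varepsilon$, and their difference tends to zero as $\varepsilon\to\infty$.

For any $\alpha\in\R$, let $L_\varepsilon(\alpha)=\max_{v>0}\{\Phi(\alpha,v)-(v-\varepsilon)^2/(2s)\}$. The only critical point $v_\varepsilon(\alpha)$ is the solution of
\begin{equation}\label{eq:veps}
s\,\varphi\big[(|y-\alpha|^2+v^2)^{-1}\big]=1-\varepsilon/v.
\end{equation}
It is smooth in $\alpha$ and at most $\varepsilon+\sqrt s$. The supremum defining $L$ can be restricted to $v\le\sqrt s$, so $L_\varepsilon\to L$ uniformly. By \eqref{eq:veps} and the Cauchy--Schwarz inequality, $|\nabla\Phi(\alpha,v_\varepsilon(\alpha))|^2\le1/s$.

In \eqref{eq:char} we have $v=v_\varepsilon(\alpha)$. Hence $p^2+q^2\le1/s$, which proves the two estimates. Also, \eqref{eq:char} and \eqref{eq:value} become
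\[a=\alpha+\tau sL_\varepsilon'(\alpha),\qquad U_\varepsilon(a)=L_\varepsilon(\alpha)+\frac{(a-\alpha)^2}{2\tau s}.\]
The map $a\mapsto\alpha$ is continuous, and it is onto because $a-\alpha$ is bounded. The first identity gives it a left inverse, so it is a bijection. For fixed $a$, the coercive function $L_\varepsilon(\cdot)+(a-\cdot)^2/(2\tau s)$ therefore has exactly one critical point, and its minimum is $U_\varepsilon(a)$. Letting $\varepsilon\downarrow0$ proves \eqref{eq:HL}.

At level $\varepsilon$, the minimizer is $0$ when $a=\tau sL_\varepsilon'(0)$. These values of $a$ are bounded, and any limit point proves the last assertion.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:potential}}]
By Lemma~\ref{lem:HL}, $U(a)-a^2/(2\tau s)\le L(0)$, with equality for some $a$. Since $L(0)-\int\log\lambda\,d\nu=\Sigma$, Point 1 follows.

Let $y$ be positive. By \eqref{eq:veps}, $v_\varepsilon(\alpha)\downarrow v(\alpha)$. Hence
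\[L_\varepsilon'(\alpha)=\int\frac{(\alpha-\lambda)\,d\nu(\lambda)}{(\lambda-\alpha)^2+v_\varepsilon(\alpha)^2}\longrightarrow\frac{\psi(\alpha)-\alpha}{s}.\]
Dominated convergence applies also when $v(\alpha)=0$, because then $(\lambda-\alpha)^{-1}\in L^2(\nu)$. The derivatives $L_\varepsilon'$ are uniformly bounded and the limit is continuous. So $L$ is $C^1$, and
\[\alpha+\tau sL'(\alpha)=a_\tau(\alpha).\]
Since $a_\tau$ is a homeomorphism, the unique minimizer in \eqref{eq:HL} is $\alpha=a_\tau^{-1}(a)$. The envelope theorem gives $U'(a)=(a-\alpha)/(\tau s)$, which is the formula for $R'$. Finally,
\[U(a)-\frac{a^2}{2\tau s}=L(\alpha)-\alpha L'(\alpha)-\frac{\alpha^2}{2\tau s},\]
and $L(\alpha)=\Phi(\alpha,v(\alpha))-v(\alpha)^2/(2s)$. This gives $R(a)=S_\tau(\alpha)$.
\end{proof}

\subsection{The Laplace integral}

Let $E_N(a)$, $a\in\R$, be a measurable family of events on a probability space carrying $X$. For a Borel set $J\subset\R$, put
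\[I_N(J)=\frac1{|\det D_N|}\int_J\E\big[|\det(X-a)|;\,E_N(a)\big]\,\P(\xi\in da).\]

\begin{lemma}\label{lem:laplace}
\begin{enumerate}
\item If $c\ge0$ and $\sup_{a\in J}\P(E_N(a))\le e^{-2cN}$ for large $N$, then
\[\limsup_{N\to\infty}\frac1N\log I_N(J)\le\sup_JR-c.\]
\item If $J$ is open and $\P(E_N(a))\to1$ for each $a\in J$, then
\[\liminf_{N\to\infty}\frac1N\log I_N(J)\ge\sup_JR.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Use $u_N\le u_{N,\varepsilon}$, \eqref{eq:gauss} with $t=2N$, and then let $\varepsilon\downarrow0$. This gives
\[\|\det(X-a)\|_{L^2}\le e^{NU(a)+o(N)}\]
locally uniformly in $a$. For all $a$, this norm is at most $(C+C|a|)^N$, so large $|a|$ are negligible against the Gaussian density of $\xi$. Point 1 now follows from the Cauchy--Schwarz inequality.

Lemmas~\ref{lem:rows} and \ref{lem:points}, with $p=k=1$, show that $u_N(a)\ge U(a)-3\delta$ with high probability, for each $a$ and $\delta>0$. For $a\in J$, the expectation in $I_N$ is therefore at least $e^{NU(a)-o(N)}$. Fatou's lemma gives Point 2.
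\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:mean}}]
The limit in Point 1 follows from \eqref{eq:KR}, Lemma~\ref{lem:laplace} with $E_N(a)$ the whole space, and Proposition~\ref{prop:potential}. Put
\[n(t)=\int\frac{d\nu(\lambda)}{\lambda^2+t^2},\qquad m(t)=\int\frac{d\nu(\lambda)}{(\lambda+t)^2}.\]
Both functions decrease strictly from $1/s_c$ to $0$. Differentiating the expressions in the theorem gives
\begin{equation}\label{eq:integrals}
\Sigma=\int_0^{v(0)}t\Big(n(t)-\frac1s\Big)dt,\qquad
\Sigma_\st=\int_0^\beta t\Big(m(t)-\frac1{\tau s}\Big)dt.
\end{equation}
So $\Sigma>0$ exactly when $s>s_c$. In that case $m(\beta)=1/s$, and $\Sigma_\st$ changes sign at the value $\tau_0$ given by
\begin{equation}\label{eq:tau0}
\frac1{\tau_0}=2\int_0^1t\,\frac{m(\beta t)}{m(\beta)}\,dt\in\Big(1,\frac s{s_c}\Big).
\end{equation}

For Point 2, let $F_N(a)=\mu_N(\Re z<a)$, so that the index of $a-X$ is $NF_N(a)$. Since $F$ is continuous, Theorem~\ref{thm:conc} shows that $\sup_a|F_N-F|$ exceeds any fixed positive number only with superexponentially small probability. Apply Lemma~\ref{lem:laplace} to $E_N(a)=\{|F_N(a)-\kappa|\le\delta\}$. All limit points of $\frac1N\log\E\cN_{\kappa,\delta}$ lie between
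\[\sup_{|F(a)-\kappa|<\delta}R(a)\qquad\text{and}\qquad\sup_{|F(a)-\kappa|\le2\delta}R(a).\]
As $\delta\downarrow0$, both tend to $\max_{F=\kappa}R$, because $R$ is continuous and tends to $-\infty$ at infinity. By \eqref{eq:index} and Proposition~\ref{prop:potential}, this maximum is $\max_{\iota=\kappa}S_\tau=S_\tau(\alpha_\kappa)$. It is largest exactly when $\alpha_\kappa=0$.

For Point 3, note that for $\alpha<0$ we have $v(\alpha)>0$ exactly when $\alpha>-\beta$. Hence $\alpha_0=-\beta$, and $S_\tau(-\beta)=\Sigma_\st$. The upper bound follows from $\cN_\st\le\cN_{0,\delta}$. Since $D_N>0$, every $\alpha<-\beta$ satisfies the hypotheses of Proposition~\ref{prop:edge}. The lower bound follows from Lemma~\ref{lem:laplace}(2) with $J=(-\infty,a_\tau(-\beta))$.
\end{proof}

\section{The typical number of equilibria}\label{sec:typical}

\subsection{The two sides of the threshold}

\begin{proof}[{\bf Proof of Points 1 and 2 of Theorem \ref{thm:typical}}]
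Let $s<s_c$. Choose $\alpha\in(0,\lambda_0)$ with $s\int(\lambda-\alpha)^{-2}d\nu<1$. Let $E_N(a)$ be the event that $X$ has an eigenvalue with real part at most $a$. For $a\le a_\tau(\alpha)$, it is exponentially unlikely by Proposition~\ref{prop:edge}, and $R(a)\le\Sigma=0$. For $a>a_\tau(\alpha)$, we have $R(a)\le S_\tau(\alpha)<0$. By Lemma~\ref{lem:laplace}, the mean number of equilibria that are not stable is exponentially small.

For fixed $N$, stationarity and the Borel--Cantelli lemma give $f(x)=o(|x|)$ almost surely. So $D_Nx-f(x)$ has degree $1$ on all large balls. Each stable equilibrium contributes $+1$ to this degree. If all equilibria are stable, there is therefore exactly one.

Point 2 follows from Markov's inequality and Theorem~\ref{thm:mean}(2) with $\kappa=0$, since $S_\tau(\alpha_0)=\Sigma_\st<0$.
\end{proof}

\subsection{The mean is carried by rare fields}

Let $\zeta(x)=\tr\nabla f(x)$. We will show that the fields responsible for the mean have $\zeta(0)$ of order $1$, whereas typically $\zeta(0)=O(N^{-1/2})$. With $\rho=|h|^2/2$, differentiation of \eqref{eq:cov} gives
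\begin{equation}\label{eq:zeta}
\begin{aligned}
N\,\E[f(x+h)\zeta(x)]&=\Theta_N(\rho)\,h,\\
N\,\E[\zeta(x+h)\zeta(x)]&=\Theta_N(\rho)+\frac{2\rho}{N}\Theta_N'(\rho),
\end{aligned}
\end{equation}
where $\Theta_N=\Gamma_{2,N}+\frac1N(\Gamma_{2,N}+2\rho\Gamma_{2,N}'-\Gamma_{1,N}')$. In particular, the correlation $r_N(\rho)$ of $\zeta(x+h)$ and $\zeta(x)$ converges locally uniformly to $\Gamma_2(\rho)/(\tau s)$.

\begin{lemma}\label{lem:Gamma}
For every $\rho>0$, we have $0<\Gamma_2(\rho)\le\Gamma_1(0)/\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:zeta}, the function $\Gamma_2(|h|^2/2)$ is positive definite in every dimension. By Schoenberg's theorem \cite{Sch}, $\Gamma_2$ is the Laplace transform of a measure on $[0,\infty)$, here of mass $\tau s>0$. So it is positive. The Cauchy--Schwarz inequality, applied to components of $f$ orthogonal and parallel to $h$, gives $|\Gamma_1|\le\Gamma_1(0)$ and $|\Gamma_1-2\rho\Gamma_2|\le\Gamma_1(0)$.
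\end{proof}

\begin{proof}[{\bf Proof of Points 3 and 4 of Theorem \ref{thm:typical}}]
We treat both counts together. Let $(\cN_*,a_*)$ be $(\cN,a_\tau(0))$ or $(\cN_\st,a_\tau(-\beta))$, so that $\E\cN_*=e^{NR(a_*)+o(N)}$. Put
\[a_\circ=-\tau s\int\frac{d\nu}{\lambda},\qquad\gamma=a_*-a_\circ.\]

We first check that $\gamma>0$. For the total count,
\[\gamma=\tau s\int\Big(\frac1\lambda-\frac{\lambda}{\lambda^2+v(0)^2}\Big)d\nu>0,\]
because $v(0)>0$. For the stable count, use $\log w<\frac12(w-w^{-1})$ with $w=1+\beta/\lambda$. This gives
\[0\le\Sigma_\st<\frac{\beta^2}{2}\Big(\int\frac{d\nu}{\lambda(\lambda+\beta)}-\frac1{\tau s}\Big)=\frac{\beta\gamma}{2\tau s}.\]

Fix $x$, and put $\rho=|x|^2/2$. Realize $\nabla f(x)=\xi I-A$ by sampling $(\xi,A)$ from its conditional law given $\nabla f(x)$, with independent randomness. All variables remain jointly Gaussian, and $\E[\xi\mid f]=\zeta(x)\,\E\xi^2/\E\zeta(x)^2$. By \eqref{eq:zeta}, regression of $\zeta(0)$ on the independent variables $f(x)$ and $\xi$ gives
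\begin{equation}\label{eq:reg}
\zeta(0)=\Theta_N(\rho)\frac{x\cdot f(x)}{\Gamma_{1,N}(0)}+r_N(\rho)\,\xi+\zeta'.
\end{equation}
Here $(A,\zeta')$ is independent of $(f(x),\xi)$, and $\zeta'$ is a centered Gaussian of variance at most $C/N$.

Now apply \eqref{eq:KR0} with the additional weight $\mathbf 1\{|\zeta(0)|\le\delta\}$, and substitute $x=D_N^{-1}g$. We obtain
\[\E\big[\cN_*;\,|\zeta(0)|\le\delta\big]=I_N(\R).\]
In this formula, $g$ has the law of $f(0)$ and is independent of $A$. The event $E_N(a)$ says that the right side of \eqref{eq:reg}, with $x=D_N^{-1}g$, $f(x)=g$ and $\xi=a$, is at most $\delta$ in absolute value. In the stable case, it also says that $a-X$ is stable.

Since $D_N\ge\lambda_0$, Bernstein's inequality shows that, except with probability $e^{-cN}$,
\[|D_N^{-1}g|\le C,\qquad\Big|\tau s\,\frac{g\cdot D_N^{-1}g}{\Gamma_{1,N}(0)}+a_\circ\Big|\le\frac\gamma8.\]
On this event, $r_N(\rho)\ge r_*$ for a constant $r_*>0$, by Lemma~\ref{lem:Gamma}. Also $\Theta_N(\rho)/r_N(\rho)=\tau s+o(1)$. If $|a-a_\circ|\ge\gamma/2$, the sum of the first two terms in \eqref{eq:reg} is then at least $r_*\gamma/4$ in absolute value. Take $\delta=r_*\gamma/8$. Then $E_N(a)$ forces $|\zeta'|\ge\delta$. Thus, for some $c_1>0$,
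\[\P(E_N(a))\le e^{-2c_1N}\qquad\text{whenever }|a-a_\circ|\ge\gamma/2.\]

We have $R(a)\le R(a_*)$ for all $a$ in the case of the total count, and for $a\le a_*$ in the stable case. In the stable case, for any $\delta'>0$, the values $a\ge a_*+\delta'$ are negligible by Theorem~\ref{thm:conc}, because $F(a_*+\delta')>0$. Applying Lemma~\ref{lem:laplace} and letting $\delta'\downarrow0$, we get in both cases
\begin{equation}\label{eq:gain}
\limsup_{N\to\infty}\frac1N\log\E\big[\cN_*;\,|\zeta(0)|\le\delta\big]\le\max\{R(a_*)-c_1,\ R(a_*-\gamma/2)\}.
\end{equation}
The right side is less than $R(a_*)$. Since $|\zeta(0)|\le\delta$ with high probability, Markov's inequality proves Point 3.

In the stable case, $R'\ge\beta/(\tau s)$ to the left of $a_*$. The gain in \eqref{eq:gain} is therefore at least $\min\{c_1,\beta\gamma/(2\tau s)\}$. For given fields, this is bounded below in terms of lower bounds for $\lambda_0$, $\beta$ and $\gamma$.

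Replace $D_N$ by $bD_N$. The quantities $\beta$, $\gamma$ and $\Sigma_\st$ are continuous in $b$. Let $b_c=\sqrt{s/s_c}$. By \eqref{eq:tau0}, $\Sigma_\st<0$ for $b$ just below $b_c$, and $\Sigma_\st=0$ for $b\ge b_c$. As $b\downarrow0$, we have $\beta\to\sqrt s$ and
\begin{equation}\label{eq:smallb}
\Sigma_\st=\log(1/b)+O(1).
\end{equation}
Thus $b_0=\sup\{b:\Sigma_\st>0\}$ lies in $(0,b_c)$. At $b_0$ we have $\Sigma_\st=0$ and $\beta,\gamma>0$, so the constant $c$ of Point 3 can be chosen uniformly near $b_0$. Any nearby $b$ with $0<\Sigma_\st<c$ proves Point 4.
\end{proof}

\subsection{Exponentially many stable equilibria}

We combine a second moment bound with Gaussian isoperimetry. The idea of using concentration to improve a weak second moment bound goes back to Frieze \cite{Frieze}. By \eqref{eq:smallb}, the exponent that we obtain for $bD_N$ is correct up to a bounded additive error as $b\downarrow0$.

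\begin{proof}[{\bf Proof of Point 5 of Theorem \ref{thm:typical}}]
Fix $x$. By \eqref{eq:zeta},
\[f(x+h)=\zeta(x)k_N(h)+\tilde f(h),\qquad k_N(h)=\frac{\Theta_N(|h|^2/2)}{\Theta_N(0)}\,h,\]
where $\tilde f$ is independent of $\zeta(x)$. Choose $r\in(0,1)$ such that $\|\nabla k_N(h)-I\|\le\frac12$ for $|h|\le r$.

For a unit vector $u$, the function $u\cdot f$ and its first two derivatives in unit directions have variance at most $C/N$, by \eqref{eq:cov}. The same holds for $\tilde f$. Apply Dudley's bound to $u\cdot\nabla\tilde f(h)u'$, which is indexed by a bounded subset of $\R^{3N}$. We find $C_1$ such that, with probability at least $\frac12$,
\[|\tilde f(0)|\le C_1,\qquad\sup_{|h|\le r}\|\nabla\tilde f(h)\|\le C_1.\]
Let $E_x$ be the intersection of this event with $\{\zeta(x)\le-T\}$, where $T$ is chosen so that
\[T':=T/2-C_1-2>(C_1+2)/r.\]

Suppose that $E_x$ holds. Let $w$ be any $C^1$ field with $|w(x)|\le2$ and $\sup\|\nabla w\|\le2$. On the ball $B(x,r)$, the symmetric part of $\nabla(f+w)$ is at most $-T'$. Also $|(f+w)(x)|<T'r$. So $f+w$ points inward on the boundary of the ball. It has a zero in the ball, and that zero is stable.

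An element $h$ of the Cameron--Martin space $\mathcal H$ of $f$ satisfies
\[\sup|h|+\sup\|\nabla h\|\le CN^{-1/2}\|h\|_{\mathcal H},\]
by the same variance bounds. Choose $c_2$ so that the left side is at most $1$ when $\|h\|_{\mathcal H}\le c_2\sqrt N$. Put $I=T^2/(2\tau s)$, and choose $\varepsilon>0$ with $6\varepsilon I<c_2^2$. By Lemma~\ref{lem:Gamma}, there is $\ell>2$ such that $\Gamma_2(\rho)\le\varepsilon\tau s/2$ for $\rho\ge\ell^2/2$. Set $b_1=e^{-I-1}/\ell$.

Let $\mathcal X$ be a maximal $\ell$-separated subset of $B(0,1/b)$. Comparing volumes gives $|\mathcal X|\ge(\ell b)^{-N}$. Let $Z=\sum_{x\in\mathcal X}\mathbf 1_{E_x}$. We have $\P(E_x)=e^{-NI+o(N)}$, so $\E Z\ge2(b_1/b)^N$. For distinct $x,x'\in\mathcal X$, the correlation of $\zeta(x)$ and $\zeta(x')$ is at most $\varepsilon$. Hence
\[\P(E_x\cap E_{x'})\le\P\big(\zeta(x)+\zeta(x')\le-2T\big)\le e^{-2NI/(1+\varepsilon)+o(N)}.\]
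By the Paley--Zygmund inequality, the set $\mathcal G$ of fields with $Z\ge(b_1/b)^N$ has probability at least $e^{-3\varepsilon IN}$.

Since $\sqrt{6\varepsilon I}<c_2$, the Gaussian isoperimetric inequality shows that, with high probability, $f=f_0+h$ with $f_0\in\mathcal G$ and $\|h\|_{\mathcal H}\le c_2\sqrt N$. The field $w(x)=h(x)-D_Nx$ satisfies $|w|\le2$ on $\mathcal X$ and $\|\nabla w\|\le2$ everywhere. Thus $f_0+w=f-D_Nx$ has a stable zero in each of at least $(b_1/b)^N$ disjoint balls.
\end{proof}

\section{Asymptotic behaviors at the threshold}\label{sec:asymp}

\begin{proof}[{\bf Proof of Theorem \ref{thm:univ}}]
If $\eta<\infty$, then $\nu([0,\lambda])\le C\lambda^\eta$ for all $\lambda>0$. Let $k$ be a decreasing $C^1$ function on $(0,\infty)$ that vanishes at infinity. Integration by parts and dominated convergence give
\begin{equation}\label{eq:abel}
\int k(\lambda/t)\,d\nu(\lambda)\sim K\eta\,t^\eta\int_0^\infty k(u)u^{\eta-1}du\qquad(t\downarrow0),
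\end{equation}
whenever the last integral is finite. If the integral converges at $0$ and $-k'(u)\sim c\eta u^{-\eta-1}$ at infinity, the same integration by parts gives $cK\eta\,t^\eta\log(1/t)$ instead. Write $v=v(0)$, so that $n(v)=m(\beta)=1/s$. Both $v$ and $\beta$ tend to $0$ as $s\downarrow s_c$.

Let $\eta>2$, and put $\tilde n=n(0)-n$ and $\tilde m=m(0)-m$. Use the kernels $u^{-2}(1+u^2)^{-1}$ and $u^{-2}-(1+u)^{-2}$, or dominated convergence when the relevant negative moment is finite. We get
\[\tilde n(t)\sim\begin{cases}t^2\int\lambda^{-4}d\nu,&\eta=\infty,\\4Kt^2\log(1/t),&\eta=4,\\K_\eta t^{\eta-2},&\eta<4,\end{cases}
\qquad
\tilde m(t)\sim\begin{cases}2t\int\lambda^{-3}d\nu,&\eta>3,\\6Kt\log(1/t),&\eta=3,\\Ct^{\eta-2},&\eta<3.\end{cases}\]
Put $p=\min\{2,\eta-2\}$ and $q=\min\{1,\eta-2\}$. Since $\tilde n(v)=\tilde m(\beta)=\Delta$, formulas \eqref{eq:integrals} and \eqref{eq:tau0} give
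\begin{align*}
\Sigma&=\Delta v^2\int_0^1t\Big(1-\frac{\tilde n(vt)}{\tilde n(v)}\Big)dt\sim\frac{p\,\Delta v^2}{2(p+2)},\\
\frac1{\tau_0}-1&=2s\Delta\int_0^1t\Big(1-\frac{\tilde m(\beta t)}{\tilde m(\beta)}\Big)dt\sim\frac{q}{q+2}\Big(\frac s{s_c}-1\Big).
\end{align*}
Solving $\tilde n(v)=\Delta$ for $v$ proves Point 1.

Let $\eta<2$. By \eqref{eq:abel}, $n(t)\sim K_\eta t^{\eta-2}$ and $m(t)\sim Ct^{\eta-2}$. Then \eqref{eq:integrals} and \eqref{eq:tau0} give
\[v\sim(K_\eta s)^{1/(2-\eta)},\qquad\Sigma\sim\frac{v^2}{s}\Big(\frac1\eta-\frac12\Big),\qquad\frac1{\tau_0}\to\frac2\eta.\]

Finally, let $\eta=2$. Both $n(t)$ and $m(t)$ are asymptotic to $2K\log(1/t)$. Hence $\tau_0\to1$ and $\log v\sim-1/(2Ks)$. Using $1/s=n(v)$, we can write $\Sigma=\int k(\lambda/v)\,d\nu$ with
\[k(u)=\tfrac12\big[\log(1+u^{-2})-(1+u^2)^{-1}\big].\]
By \eqref{eq:abel}, $\Sigma\sim Kv^2/2$, and so $\log\Sigma\sim-1/(Ks)$.
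\end{proof}

\end{document}
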